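# Quantum and classical statistics of excited states of the electromagnetic field

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

Stochastic electrodynamics (SED) replaces the quantized radiation field by a random solution of Maxwell's equations. Ibison and Haisch showed that Gaussian mode amplitudes reproduce the vacuum statistics exactly, and proposed finding a similar field for excited and mixed states. The established extension draws the amplitudes from the Wigner function, and so covers no pure state that is not Gaussian. We show that the statistics of the total field allow much more. We ask for the exact quantum distribution of the entire electric field at each instant, of the entire magnetic field at each instant, and of the output of any fixed antenna behind any linear filter. Classical fields with these properties are constructed for every plane-wave number state, every mixture of such states, and every state of a beam, however negative its Wigner function. An oscillator coupled to these fields has exactly the quantum distribution at all times and at any coupling strength. We then determine the limits of the construction. All states of a family of modes can be imitated if and only if, at each frequency, the family is orthogonal to its time reverse. A state of one wave packet can be imitated if and only if $\tau(1+\gamma)\le1$, where $\tau$ is its nonclassical depth and $\gamma$ is the standing-wave content of the packet. Finally, we give a three-photon state that has no classical field, although every antenna taken alone sees classical noise.

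# I. INTRODUCTION

Stochastic electrodynamics, as developed by Marshall [1] and Boyer [2], asks how much of quantum theory follows from classical physics in a random background of radiation. Its agreement with quantum field theory (QFT) is best for free fields and dipole oscillators, where classical averages reproduce symmetrized quantum correlation functions [3].

Ibison and Haisch [4] compared complete probability distributions. They found that waves of fixed amplitude and random phase give the vacuum distribution only when the density of modes is infinite, whereas Gaussian amplitudes give it in any volume. They also obtained the ground-state distribution of an oscillator in the resonance approximation. They left open the construction of classical fields for excited and mixed states.

The Gaussian distribution of Ref. [4] is the Wigner function of the vacuum, and any other non-negative Wigner function can be used in its place. A pure state has such a function only if it is Gaussian [5]. Number states are therefore excluded, and Santos has proposed that they be regarded as unphysical [6]. If *all* linear observables are compared, Wigner negativity does rule out a classical model [7,8]. Morgan [9] and Wetterich [10] represent photon states by classical probabilities, but they do not identify the classical field with the measured quantum field, and they retain non-commuting observables.

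Here the classical field is the measured field, and it obeys Maxwell's equations. We compare the total-field and oscillator distributions of Ref. [4], all standing-wave amplitudes, and the joint distribution of the field at all points of space. We omit one quantity considered in Ref. [4], the amplitude of a travelling wave separated from its counter-propagating partner. No classical field can reproduce that quantity even for one photon. For the remaining observables we obtain exact classical fields for large classes of Wigner-negative states, together with necessary and sufficient conditions for such fields to exist.

Several ingredients are borrowed. In heterodyne detection an auxiliary mode converts a Wigner function into a positive distribution [11,12]; here the counter-propagating wave plays that part. Pairs of modes are also used to form commuting variables in Refs. [9,13]. Position distributions at all times are known not to determine the state of an oscillator with commensurate frequencies [14]. Smoothed quasiprobabilities have been used to show that noisy measurements are compatible [15]. To our knowledge, the classical fields of section V and the conditions of section VI are new.

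Section II illustrates the idea with a mechanical oscillator. Section III specifies the comparison, and section IV shows where the existing classical field fails. Section V constructs the new fields and applies them to a charged oscillator. Section VI gives the converse results.

# II. CLASSICAL VS. QUANTUM OSCILLATOR IN ONE AND TWO DIMENSIONS

In units with $m=\omega=\hbar=1$, the first excited state of a linear oscillator has the distribution

$$p(x)=\frac{2}{\sqrt\pi}\,x^2e^{-x^2}. \tag{1}$$

The probability that $|x|<\delta$ is of order $\delta^3$. A classical orbit of amplitude $A$ spends at least a fraction $\min(1,2\delta/\pi A)$ of its period in that interval. For any ensemble of orbits, the time-averaged probability is therefore at least of order $\delta$. No ensemble has the distribution (1) at all times.

Now take an isotropic oscillator in a plane, in the state $\psi\propto(x+iy)e^{-r^2/2}$. Its Wigner function is also negative at the origin. Its position distribution is

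$$p(x,y)=\frac1\pi\,r^2e^{-r^2}. \tag{2}$$

Draw a point from Eq. (2) and launch it on a circular orbit. The ensemble rotates rigidly, so it retains the exact quantum distribution forever.

The cosine and sine components of a plane electromagnetic wave form just such a planar oscillator. A photon in a standing wave corresponds to Eq. (1), and a photon in a travelling wave to Eq. (2).

# III. QUANTUM FIELD THEORY FOR EXCITED STATES

### A. Generating functions

Consider a lossless cavity or periodic cube of volume $V$. Except in section V D, we keep the $N$ transverse modes with positive frequency below an arbitrary cutoff. Choose real orthogonal mode functions $\mathbf F_j$ with $\int d^3r\,\mathbf F_j^2=V$. Then

$$\hat{\mathbf E}(\mathbf r,t)=\sum_j\sigma_j\mathbf F_j(\mathbf r)\left(\hat a_je^{-i\omega_jt}+\hat a_j^\dagger e^{i\omega_jt}\right),\qquad \sigma_j^2=\frac{\hbar\omega_j}{2\varepsilon_0V}. \tag{3}$$

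A *classical field* is obtained by replacing the $\hat a_j$ with complex random variables $\alpha_j$. Each realization solves Maxwell's equations.

For vectors in $\mathbb C^N$ we write $u\cdot v=\sum u_jv_j$, without conjugation, and $|u|^2=u^*\cdot u$. The part of $u$ at frequency $\omega$ is $u_\omega$. A unit vector $u$ describes a wave packet with annihilation operator $u^*\cdot\hat a$, and $u^*$ describes its time reverse.

The linear observables and their classical counterparts are

$$\hat\Phi(s)=s^*\cdot\hat a+s\cdot\hat a^\dagger,\qquad \Phi(s)=s^*\cdot\alpha+s\cdot\alpha^*. \tag{4}$$

Their distributions are fixed by the generating functions

$$G_q(s)=\operatorname{tr}\big[\hat\rho\,e^{-i\hat\Phi(s)}\big],\qquad G_c(s)=\big\langle e^{-i\Phi(s)}\big\rangle. \tag{5}$$

The normally ordered generating function $G_n$ is defined by

$$G_q(s)=G_n(s)\,e^{-|s|^2/2}. \tag{6}$$

We use two standard facts [16]. The function $G_q$ is the Fourier transform of the Wigner function. The function $G_n(s)e^{-|s|^2}$ is the Fourier transform of the Husimi function $\pi^{-N}\langle z|\hat\rho|z\rangle$, where $|z\rangle$ is a coherent state. The Husimi function is always a probability density.

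A state is *carried by* a subspace $K\subset\mathbb C^N$ if all modes orthogonal to $K$ are in the vacuum. In that case $G_n(s)$ depends only on the projection of $s$ onto $K$.

### B. The distributions to be compared

A fixed antenna with a real profile $\mathbf f$, followed by a linear filter with a real response $h$, measures

$$\int dt\,h(t)\int d^3r\,\mathbf f(\mathbf r)\cdot\hat{\mathbf E}(\mathbf r,t). \tag{7}$$

By Eq. (3), this equals $\hat\Phi(s)$ for some $s$ in the set

$$\mathcal S=\{s:\ s_\omega=c_\omega f_\omega\text{ for each }\omega,\text{ with }c_\omega\in\mathbb C\text{ and }f_\omega\text{ a real vector}\}. \tag{8}$$

Here $c_\omega=\int dt\,h(t)e^{i\omega t}$. Every element of $\mathcal S$ arises in this way. We say that a classical field *imitates* $\hat\rho$ if

$$G_c(s)=G_q(s)\qquad\text{for all }s\in\mathcal S. \tag{9}$$

Since $\mathcal S$ is closed under scaling, every observable (7) then has its exact quantum distribution.

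Any real linear combination of electric field components at a common time is of the form (7). Equation (9) therefore gives the correct *joint* distribution of the electric field at all points, at each time. For a pure state this is the squared modulus of the QFT wavefunction. The same holds for the magnetic field, whose expansion is obtained from Eq. (3) by the replacements $\mathbf F_j\to\nabla\times\mathbf F_j/\omega_j$ and $\hat a_j\to-i\hat a_j$.

Equation (9) is linear in the state, so a mixture of imitable states is imitable.

# IV. THE GAUSSIAN ZERO-POINT FIELD AND ITS WIGNER EXTENSION

In the field of Ref. [4], the $\alpha_j$ are independent circular Gaussian variables with $\langle|\alpha_j|^2\rangle=1/2$. We call these *zero-point amplitudes*. They have the same distribution in every orthonormal basis, and give

$$G_c(s)=e^{-|s|^2/2}. \tag{10}$$

The usual way to describe an excitation is to alter the distribution of the excited modes, leaving independent zero-point amplitudes in all the others [6]. Suppose that the state is carried by a subspace $K$ spanned by plane waves, no two of them opposite. If $P$ projects onto $K$, this prescription gives

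$$G_c(s)=G_c(Ps)\,e^{-|s-Ps|^2/2}, \tag{11}$$

and $G_q$ factorizes in the same way.

For any $v\in K$, the real vector $s=v+v^*$ belongs to $\mathcal S$ and has $Ps=v$. Equation (9) then forces $G_c=G_q$ throughout $K$, so the classical distribution must be the Wigner function. Thus the usual prescription fails for every Wigner-negative state of these modes, even when only the observables (7) are compared. The unexcited modes must be changed as well.

# V. MODIFIED CLASSICAL FIELDS

### A. Introduction

In a periodic cube, let $u_{\mathbf k}$ represent the plane wave $\boldsymbol\varepsilon_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$. The label $\mathbf k$ includes a linear polarization, chosen so that $\boldsymbol\varepsilon_{-\mathbf k}=\boldsymbol\varepsilon_{\mathbf k}$. Then $u_{-\mathbf k}=u_{\mathbf k}^*$, and the components $s_{\mathbf k}=u_{\mathbf k}^*\cdot s$ satisfy

$$|s_{\mathbf k}|=|s_{-\mathbf k}|\qquad(s\in\mathcal S). \tag{12}$$

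A fixed antenna is thus equally sensitive to the two directions. This leaves us free to move fluctuations between a wave and its time reverse.

### B. Number states and their mixtures

Take a state with a definite photon number in each plane wave. If $\mathbf k$ contains $n$ photons and $-\mathbf k$ contains $m$, the pair contributes to $G_q$ the factor

$$L_n(|s_{\mathbf k}|^2)\,L_m(|s_{-\mathbf k}|^2)\,e^{-(|s_{\mathbf k}|^2+|s_{-\mathbf k}|^2)/2}. \tag{13}$$

Here $L_n$ is a Laguerre polynomial. We have used $\langle n|\hat D(\beta)|n\rangle=L_n(|\beta|^2)e^{-|\beta|^2/2}$, where $\hat D(\beta)=\exp(\beta\hat a^\dagger-\beta^*\hat a)$.

Let $Z$ be a complex random variable with density $|\langle n|\hat D(z)|m\rangle|^2/\pi$, which is a distribution of the kind considered in Ref. [12]. Its phase is uniform and independent of its intensity $I=|Z|^2$. Labelling the pair so that $n\ge m$, the intensity has density [16]

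$$p_{nm}(I)=\frac{m!}{n!}\,I^{n-m}\left[L_m^{(n-m)}(I)\right]^2e^{-I}. \tag{14}$$

To find the generating function of $Z$, use the identities

$$\hat D(\beta)\hat D(z)\hat D^\dagger(\beta)=e^{\beta z^*-\beta^*z}\hat D(z),\qquad \int\frac{d^2z}{\pi}\,\hat D(z)\hat X\hat D^\dagger(z)=(\operatorname{tr}\hat X)\,\hat 1.$$

With $\beta=-i\xi$ and $\hat X=\hat D^\dagger(\beta)|m\rangle\langle m|$, they give

$$\big\langle e^{-i(\xi^*Z+\xi Z^*)}\big\rangle=\langle n|\hat D(\beta)|n\rangle\langle m|\hat D^\dagger(\beta)|m\rangle=g(|\xi|^2), \tag{15}$$

where $g(x)=L_n(x)L_m(x)e^{-x}$. Expanding about $\xi=0$ confirms the normalization and gives $\langle I\rangle=n+m+1$.

Now assign the whole amplitude $Z$ to one member of the pair, chosen independently of $Z$:

$$(\alpha_{\mathbf k},\alpha_{-\mathbf k})=\begin{cases}(Z,0)&\text{with probability }p_+=\dfrac{n+1/2}{n+m+1},\\[2mm](0,Z)&\text{with probability }p_-=\dfrac{m+1/2}{n+m+1}.\end{cases} \tag{16}$$

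Different pairs are independent, and pairs containing no photons keep their zero-point amplitudes. The field has the familiar SED form

$$\mathbf E(\mathbf r,t)=2\sum_{\mathbf k}\boldsymbol\varepsilon_{\mathbf k}\sigma_{\mathbf k}\sqrt{I_{\mathbf k}}\cos(\mathbf k\cdot\mathbf r-\omega t+\theta_{\mathbf k}), \tag{17}$$

with independent uniform phases. The new feature is that the intensities of opposite waves are correlated.

An excited pair contributes to $G_c$ the factor

$$p_+\,g(|s_{\mathbf k}|^2)+p_-\,g(|s_{-\mathbf k}|^2). \tag{18}$$

By Eq. (12), the factors (13) and (18) coincide on $\mathcal S$. Moreover, $\langle I_{\mathbf k}\rangle=n+1/2$ and $\langle I_{-\mathbf k}\rangle=m+1/2$. All other second moments vanish because the phases are independent, just as they vanish in the quantum state.

We conclude that *every plane-wave number state, and every mixture of such states, is imitated by a field of the form (17). This field also has the correct mean energy and momentum in every travelling wave, and the correct symmetrized two-point functions at arbitrary positions and times.*

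For the vacuum it is the field of Ref. [4]. For one photon, the excited pair has the intensity distribution $Ie^{-I}$ and travels forward with probability $3/4$.

### C. Arbitrary states of a beam

Return to a general cavity. We call a subspace $K$ *one-way* if

$$u_\omega\cdot v_\omega=0\qquad\text{for all }u,v\in K\text{ and all }\omega. \tag{19}$$

Examples are the plane waves with $k_z>0$, of all frequencies and polarizations, and the modes of a cylindrical cavity with positive azimuthal index.

Let $K'$ be the span of all the components $u_\omega$ with $u\in K$, and let $P$ project onto it. The complex conjugate matrix $P^*$ projects onto the time-reversed subspace $K'^*$. Equation (19) says that $K'$ and $K'^*$ are orthogonal.

Given any state carried by $K$, define a classical field as follows:

1. Draw the amplitudes in $K'$ jointly from the Husimi function of those modes.
2. Set the amplitudes in $K'^*$ to zero.
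3. Give all remaining modes independent zero-point amplitudes.

Its generating function is

$$\begin{aligned}G_c(s)&=G_n(s)\exp\left[-|Ps|^2-\tfrac12\left(|s|^2-|Ps|^2-|P^*s|^2\right)\right]\\&=G_q(s)\exp\left[\tfrac12\left(|P^*s|^2-|Ps|^2\right)\right].\end{aligned} \tag{20}$$

The projector $P$ does not mix frequencies, and $P^*f_\omega=(Pf_\omega)^*$ for real $f_\omega$. Hence $|P^*s|=|Ps|$ on $\mathcal S$, and the last exponential equals one.

It follows that *every state carried by a one-way subspace is imitated by a classical field.* The state need not be stationary. Single-photon pulses, superpositions of coherent states, and arbitrary entangled multiphoton states of a beam are all included.

Agreement in Eq. (20) holds on the whole hypersurface $|Ps|=|P^*s|$. For a Wigner-negative state of bounded photon number, no classical field can give the correct distribution of $\Phi(s)$ on an open set of $s$. Such a set would contain a real basis of $\mathbb C^N$, so all the $\alpha_j$ would have Gaussian tails. Both generating functions would then be real-analytic, and hence equal everywhere, contradicting the negativity.

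### D. Unbounded space

The beam construction needs neither a cavity nor a cutoff. In unbounded space, $s$ is a square-integrable transverse function $\mathbf s(\mathbf k)$, and conjugation means $\mathbf s(\mathbf k)\to\mathbf s(-\mathbf k)^*$. Let $P$ restrict to $k_z>0$, and let $\hat\rho$ be any density operator on Fock space carried by that half-space.

Smearing $\hat{\mathbf E}$ and $\hat{\mathbf B}$ with a real Schwartz function $\varphi(\mathbf r,t)$ gives $\hat\Phi(s_\varphi)$, where $s_\varphi$ depends linearly and continuously on $\varphi$. Define

$$G_c[\varphi]=G_q\big(Ps_\varphi+(Ps_\varphi)^*\big)=G_n(s_\varphi)\,e^{-|Ps_\varphi|^2}. \tag{21}$$

The operators $\hat\Phi(s)$ with $s=s^*$ commute, so this functional is positive definite. It is also continuous and equals one at $\varphi=0$. By the Bochner–Minlos theorem [17], any functional with these three properties generates a random tempered distribution.

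The test functions expressing Maxwell's equations have $s_\varphi=0$, so the random field obeys those equations with probability one. For an electric or magnetic antenna $\varphi=h(t)\mathbf f(\mathbf r)$, one has $|\mathbf s_\varphi(\mathbf k)|=|\mathbf s_\varphi(-\mathbf k)|$. Then $|Ps_\varphi|^2=|s_\varphi|^2/2$, and Eq. (21) equals $G_q(s_\varphi)$.

### E. Harmonic oscillator driven by the modified field

Let a charge oscillate along a fixed axis at any point of the cavity. In the dipole approximation,

$$H=\frac{(p-eA)^2}{2m_e}+\frac12m_e\nu_0^2q^2+\sum_j\hbar\omega_ja_j^\dagger a_j,\qquad A=i\sum_j\kappa_j(a_j^\dagger-a_j). \tag{22}$$

Here $\kappa_j$ is the axial component of $\sigma_j\mathbf F_j/\omega_j$ at that point, and is real. Put $b_\omega=\kappa_\omega\cdot a_\omega$, so that $A=i\sum_\omega(b_\omega^\dagger-b_\omega)$. The Heisenberg equations and the classical equations are the same closed linear system,

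$$m_e\dot q=p-eA,\qquad \dot p=-m_e\nu_0^2q,\qquad \dot b_\omega=-i\omega b_\omega-\frac e\hbar|\kappa_\omega|^2\dot q. \tag{23}$$

These equations include the reaction of the charge on the field. By linearity, for any real $\lambda$ and $\mu$,

$$\lambda q(t)+\mu p(t)=\lambda'q(0)+\mu'p(0)+\Phi(s),\qquad s_\omega=c_\omega\kappa_\omega, \tag{24}$$

where $\Phi$ refers to the initial field. The coefficients $\lambda'$, $\mu'$ and $c_\omega$ are the same in both theories. In particular, $s\in\mathcal S$.

Start the quantum oscillator in its ground state, or any state with a non-negative Wigner function, uncorrelated with the field. Start the classical oscillator with that Wigner distribution, independently of the field. The generating function of (24) then factorizes in both theories. The oscillator factors agree by construction, and the field factors agree by Eq. (9).

Thus *for every imitable state of the field, the classical phase-space distribution of the oscillator equals its quantum Wigner function at all times.* No weak-coupling or resonance approximation has been made.

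For an isotropic three-dimensional oscillator in a periodic cube, the coupling vectors $\kappa_\omega^{(i)}$ of the three axes are orthogonal and of equal length, by cubic symmetry. The axes therefore obey identical uncoupled copies of Eq. (23). For real $\boldsymbol\lambda$, the field part of $\boldsymbol\lambda\cdot\mathbf q(t)$ has $s_\omega=c_\omega\sum_i\lambda_i\kappa_\omega^{(i)}$, which again lies in $\mathcal S$. The full distribution of $\mathbf q(t)$ is exact as well.

# VI. LIMITS OF THE CLASSICAL DESCRIPTION

The necessary conditions in this section apply to all classical fields, whatever the correlations among their amplitudes.

### A. One excited mode at each frequency

Let the state be carried by the span of unit vectors $v_\omega$, at most one at each frequency. The frequencies may be arbitrarily entangled. Choose phases so that $\gamma_\omega=v_\omega\cdot v_\omega$ lies in $[0,1]$. The real and imaginary parts of $v_\omega$ are then orthogonal, and

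$$v_\omega=\sqrt{\eta_\omega}\,d_\omega+i\sqrt{1-\eta_\omega}\,d'_\omega,\qquad \eta_\omega=\frac{1+\gamma_\omega}{2}, \tag{25}$$

with $d_\omega,d'_\omega$ real and orthonormal. If $\eta_\omega=1$, all terms containing $d'_\omega$ are omitted. Define

$$R(\zeta)=G_n\Big(\sum_\omega\zeta_\omega v_\omega\Big)\exp\Big(-\sum_\omega\frac{|\zeta_\omega|^2}{2\eta_\omega}\Big). \tag{26}$$

Suppose first that the state is imitable. The vector $s=\sum\zeta_\omega d_\omega/\sqrt{\eta_\omega}$ lies in $\mathcal S$, and Eq. (6) gives $G_q(s)=R(\zeta)$. Hence $R$ is the generating function of the classical random variables $d_\omega\cdot\alpha/\sqrt{\eta_\omega}$.

Conversely, suppose that $R$ is the generating function of some random variables $z_\omega$. Set

$$\alpha_\omega=z_\omega v_\omega+\sqrt{\gamma_\omega/\eta_\omega}\;w_\omega d'_\omega+\alpha_\omega^\perp. \tag{27}$$

Here $w_\omega$ is an independent zero-point amplitude, and $\alpha^\perp$ has independent zero-point amplitudes in all modes orthogonal to the $d_\omega$ and $d'_\omega$. Then

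$$G_c(s)=G_n(s)\exp\left[-\frac{|s^\perp|^2}{2}-\sum_\omega\frac{|v_\omega^*\cdot s|^2+\gamma_\omega|d'_\omega\cdot s|^2}{2\eta_\omega}\right]. \tag{28}$$

Take $s_\omega=cf$ with $f$ real, and write $f_1=d_\omega\cdot f$ and $f_2=d'_\omega\cdot f$. The numerator in the sum is

$$|c|^2\left[\eta_\omega f_1^2+(1-\eta_\omega)f_2^2+(2\eta_\omega-1)f_2^2\right]=\eta_\omega|c|^2(f_1^2+f_2^2).$$

The exponent in Eq. (28) therefore equals $-|s|^2/2$ on $\mathcal S$, and the state is imitated.

After the rescaling $\zeta_\omega\to\sqrt{\eta_\omega}\,\zeta_\omega$, Eq. (26) is the generating function of the state transmitted by beam splitters with intensity transmissions $\eta_\omega$ and vacuum at their other inputs. We conclude that *the state is imitable if and only if its Wigner function is non-negative after attenuation by the factors $(1+\gamma_\omega)/2$.*

### B. A single wave packet

Let the state be carried by one unit vector $u=\sum\lambda_\omega v_\omega$. Define its *standing-wave content* by

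$$\gamma=\sum_\omega|u_\omega\cdot u_\omega|. \tag{29}$$

For example, a plane wave combined with a reflection of relative amplitude $r$ has $\gamma=2|r|/(1+|r|^2)$.

Put $\eta=\sum|\lambda_\omega|^2\eta_\omega=(1+\gamma)/2$ and $\xi=\sum\lambda_\omega^*\zeta_\omega$. Then

$$R(\zeta)=\left[G_n(\xi u)\,e^{-|\xi|^2/2\eta}\right]\exp\left[-\frac12\Big(\sum_\omega\frac{|\zeta_\omega|^2}{\eta_\omega}-\frac{|\xi|^2}{\eta}\Big)\right]. \tag{30}$$

The quadratic form in parentheses is non-negative by the Cauchy–Schwarz inequality, so the second factor generates a Gaussian probability distribution. That factor equals one on the complex line $\zeta_\omega=\xi\lambda_\omega\eta_\omega/\eta$. Consequently $R$ generates a probability distribution exactly when the first factor does.

Lee's nonclassical depth $\tau$ [18] is the least $t\ge0$ for which $G_n(\xi u)e^{-t|\xi|^2}$ generates a probability distribution. Every larger $t$ does so too. Thus *a pure or mixed state of a wave packet is imitable if and only if*

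$$\tau(1+\gamma)\le1. \tag{31}$$

For $\gamma=1$ this is the Wigner condition $\tau\le1/2$. For $\gamma=0$ it always holds. Gaussian states have $\tau\le1/2$, while every non-Gaussian pure state has $\tau=1$ [19]. A pure state of a packet is therefore imitable exactly when it is Gaussian or $\gamma=0$.

For a photon present with probability $p$, one has $G_n(\xi u)=1-p|\xi|^2$. The inverse transform of $G_n(\xi u)e^{-t|\xi|^2}$ is

$$\frac1{\pi t}\left(1-\frac pt+\frac{p|z|^2}{t^2}\right)e^{-|z|^2/t}, \tag{32}$$

so $\tau=p$. The threshold for imitation is $p=1/(1+\gamma)$, compared with $p=1/2$ for the Wigner function.

Now suppose that every state carried by a subspace $K$ is imitable. Taking one photon in an arbitrary unit vector $u\in K$ gives $u_\omega\cdot u_\omega=0$ for every $\omega$. Applying this to $u$, $v$ and $u+v$ gives Eq. (19). Together with section V C, this shows that *all states carried by a subspace are imitable if and only if the subspace is one-way.*

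### C. Stationary states with at most one photon

Such a state is a mixture of the vacuum with a one-photon part described by a non-negative matrix $\varrho=\bigoplus_\omega\varrho_\omega$. Any number of modes may be involved. Its generating function is

$$G_q(s)=(1-s^*\cdot\varrho s)\,e^{-|s|^2/2}. \tag{33}$$

Let $\Lambda_\omega$ be the largest eigenvalue of the real symmetric matrix $\operatorname{Re}\varrho_\omega$, and put $M_\omega=\max(2\Lambda_\omega,\operatorname{tr}\varrho_\omega)$.

At each frequency, choose either the space of all real vectors or the complex line through a real eigenvector belonging to $\Lambda_\omega$. The sum of these spaces is a real-linear subspace of $\mathcal S$. If the state is imitable, the integral of Eq. (33) over this subspace is non-negative, since it is proportional to a continuous probability density at the origin. In the Gaussian average of $s^*\cdot\varrho s$, the two choices contribute $\operatorname{tr}\varrho_\omega$ and $2\Lambda_\omega$, respectively. Hence

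$$\sum_\omega M_\omega\le1. \tag{34}$$

Conversely, on $\mathcal S$ we may replace $\varrho_\omega$ by its real part. For $M_\omega>0$, the eigenvalues of $\operatorname{Re}\varrho_\omega/M_\omega$ lie in the polytope $0\le x_i\le1/2$, $\sum x_i\le1$. Its vertices have zero, one or two entries equal to $1/2$, and the rest equal to zero.

If $f_i$ are the real eigenvectors, these vertices correspond on $\mathcal S$ to the vacuum, to a photon in $f_i$ with probability $1/2$, and to a photon in $(f_i+if_l)/\sqrt2$. All three satisfy Eq. (31). When Eq. (34) holds, the restriction of $G_q$ to $\mathcal S$ is a convex combination of their generating functions. Therefore *Eq. (34) is necessary and sufficient for imitation.*

### D. An obstruction that no single antenna detects

Consider a pure state with a definite odd number of photons, all of one frequency. Suppose that its wavefunction in the electric field coordinates $x_j=(a_j+a_j^\dagger)/\sqrt2$ of that frequency is real. It is then $\Pi(x)e^{-|x|^2/2}$, where $\Pi$ is a real odd polynomial.

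Measure time in units of $1/\omega$. An imitating field would give random orbits $x(t)$ with density $\Pi^2e^{-|x|^2}$ at every time. These orbits satisfy $x(\pi)=-x(0)$ and $\dot x(t)=x(t+\pi/2)$. Every orbit must cross the surface $\Pi=0$, where the density vanishes.

We turn this into a contradiction by a flux estimate of the kind used for Bohmian trajectories [20]. Let $h_\delta(y)=\max(-1,\min(1,y/\delta))$. Integrating the derivative of $h_\delta(\Pi(x(t)))$ over half a period gives

$$\begin{aligned}2\big\langle|h_\delta(\Pi(x(0)))|\big\rangle&\le\frac1\delta\int_0^\pi dt\,\big\langle\mathbf 1_{|\Pi|<\delta}\,|\nabla\Pi|\,|\dot x|\big\rangle\\&\le\pi\,\langle|x|^2\rangle^{1/2}\left[\int_{|\Pi|<\delta}dx\,|\nabla\Pi|^2e^{-|x|^2}\right]^{1/2}.\end{aligned} \tag{35}$$

The second step uses the Cauchy–Schwarz inequality and $\Pi^2/\delta^2<1$. The zero set of $\Pi$ has measure zero. As $\delta\to0$, dominated convergence sends the left side to $2$ and the right side to $0$. Thus *no such state is imitable*, even if only equal-time electric fields are compared.

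For an example, take a periodic cube of side $L$. Let $\mathbf k_1,\mathbf k_2,\mathbf k_3$ be $2\pi/L$ times $(1,-1,0)$, $(0,1,-1)$ and $(-1,0,1)$, all polarized along $(1,1,1)$. The state

$$\frac1{\sqrt2}\Big(|1_{\mathbf k_1}1_{\mathbf k_2}1_{\mathbf k_3}\rangle+|1_{-\mathbf k_1}1_{-\mathbf k_2}1_{-\mathbf k_3}\rangle\Big) \tag{36}$$

is stationary and translation invariant. Its two terms have complex conjugate wavefunctions, so it is not imitable.

A fixed antenna couples to one real unit vector $f$ at the excited frequency, and to vacuum at the other frequencies. First let $f$ lie in the span of the six waves. The three numbers $2|u_{\mathbf k_l}\cdot f|^2$ then sum to one. Denote the sum of their pairwise products by $S_2$ and their product by $S_3$. Evaluating the displacement operators between the two terms of (36) gives, with $X=|\xi|^2$,

$$G_q(\xi f)=e^{-X/2}\left[1-\frac X2+\frac{S_2X^2}{4}-\frac{(1+\cos\phi)S_3X^3}{8}\right], \tag{37}$$

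where $\phi$ is the phase of $\prod_l(u_{\mathbf k_l}\cdot f)^2$. The inverse transform of $X^ne^{-X/2}$ is $(2/\pi)2^nn!L_n(y)e^{-y}$, with $y=2|z|^2$. The Wigner function of the antenna mode is therefore

$$W=\frac2\pi e^{-y}\left[y+2S_2L_2(y)-bL_3(y)\right],\qquad b=6(1+\cos\phi)S_3. \tag{38}$$

Three non-negative numbers with unit sum obey $S_2\le1/3$ and $9S_3\le S_2$. Hence $(S_2,b)$ lies in the triangle with vertices $(0,0)$, $(1/3,0)$ and $(1/3,4/9)$. At these vertices the bracket equals

$$y,\qquad \frac{y^2-y+2}{3},\qquad \frac29+y\Big(1-\frac y3+\frac{2y^2}{27}\Big).$$

Both quadratics have negative discriminant, so $W\ge0$ throughout the triangle. A general $f$ adds a vacuum component, which rescales $W$ and convolves it with a Gaussian.

Thus *in the state (36), each antenna has a classical noise model valid for all filters, yet no classical field accounts for all antennas together.*

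# VII. DISCUSSION

The extension proposed by Ibison and Haisch can be carried out for the observables (7), well beyond the states with non-negative Wigner functions. The reason is that a fixed antenna which receives a travelling wave also receives the fluctuations of the opposite wave. Quantum theory assigns these to different modes. A classical field may combine them in one mode, where they have a positive distribution and the correct time dependence. Equation (31) measures exactly how this freedom is lost as the wave acquires a standing component.

The agreement has a definite scope. It does not extend to direction-selective measurements such as ordinary homodyne detection, so it is consistent with the nonclassicality observed in Ref. [7]. It also does not cover photon counting or the disturbance caused by successive measurements. The construction refers to the rest frame of the antennas. The beam field of section V C has the correct mean energy at each frequency, but it carries extra mean momentum because zero-point radiation has been redirected. The number-state field of section V B has no such defect.

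Two questions remain open. We have not determined which beam states admit an imitating field that also has all the correct two-point functions. Nor have we found a state-by-state criterion when many photons occupy several modes of the same frequency. The state (36) shows that such a criterion must involve more than the Wigner functions seen by individual antennas.
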